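\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\cP{\mathcal P}
\def\cH{\mathcal H}

\title{Exceptional sets of full dimension\\ in irrational piecewise rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\labelenumi}{$(\roman{enumi})$}
\maketitle

\begin{abstract}
We consider the piecewise rotations of the torus that model lossless digital
filters. Ashwin conjectured that at irrational rotation numbers the complement
of the elliptic islands has positive area. We prove that this set has packing
dimension two for every Liouville rotation number. For any prescribed gauge
coarser than area, its packing measure is infinite for a residual set of
rotation numbers. For filters of even order $d\geq4$ we obtain the corresponding
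statement for Hausdorff measure, on a dense set of rotation vectors, together
with an explicit example of full Hausdorff dimension. Positivity of the Lebesgue
measure remains open.
\end{abstract}

\section{Introduction}

Our subject is the size of the irregular part of the phase space of the map
\begin{equation}\label{eq:Map}
F:[0,1)^2\to[0,1)^2,\qquad
(x_0,x_1)\mapsto(x_1,\{\lambda x_1-x_0+u\}),\qquad \lambda=2\cos(2\pi\rho).
\end{equation}
Here $\{\cdot\}$ is the fractional part, $0<\rho<1/2$, and $u$ is a real constant.
Up to a change of coordinates, $u=0$ gives the map studied in \cite{AKT,KLV,LV},
while $u=1-\lambda/2$ gives the digital filter of Chua and Lin \cite{CL}, also
known as the elliptic sawtooth standard map. In a suitable metric, $F$ is a
piecewise rotation with rotation number $\rho$. When $\rho$ is irrational, each
stable periodic point is the centre of a disk, called an {\it island}.
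Removing all islands leaves the {\it exceptional set\/} $E$.

For $u=0$ and rational $\rho$ with quadratic $\lambda$, the islands are polygons
and $E$ is a self-similar null set \cite{AKT,KLV}. Much less is known for
irrational $\rho$. On numerical grounds, Ashwin \cite{Ashwin} conjectured that
$E$ then has positive area. Goetz \cite{Goetz} proved that this area is
semi-continuous in the parameter, and Ashwin and Fu \cite{AF} studied the
islands as a disk packing. For a related map of the sphere, Scott, Holmes and
Milburn \cite{SHM} observed that the exceptional set, if null, would need a
dimension very close to two.

To our knowledge, the only rigorous lower bounds on the dimension of $E$ at
irrational $\rho$ are those valid for arbitrary disk packings, such as Larman's
bound $1.03$ \cite{Larman} (see also \cite{MN}). No bound of that kind can exceed
$1.305\ldots$, the dimension of the Apollonian gasket.

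With Ashwin's problem in view, Lowenstein and Vivaldi \cite{LV} analysed the limit
$\rho\to1/4$. They noted that the discontinuity set becomes dense in the four
corners left over by the main island, and they computed the limiting area of a
family of islands inside those corners. We show that near any rational, {\it every\/}
island of moderate period has such corners, and that distinct islands cannot
share them. This gives information at a fixed irrational parameter, without any
description of the islands.

A {\it gauge\/} is a positive non-decreasing function $h$ on $(0,\infty)$, and
$\cP^h$ and $\cH^h$ are the associated packing and Hausdorff measures. The
{\it irrationality exponent\/} $\nu(\rho)$ is the supremum of the $\nu$ for which
$|\rho-p/q|<q^{-\nu}$ has infinitely many solutions. It is infinite precisely for
Liouville numbers.

\begin{thmA}
The following statements hold for the map (\ref{eq:Map}) with $\rho$ irrational,
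for every $u$ and every open set $V$ that meets $E$.
\begin{enumerate}
\item The packing dimension of $E\cap V$ is at least $2-2/\nu(\rho)$.
In particular, it equals $2$ for every Liouville number $\rho$.
\item Let $h$ be a gauge with $h(\varepsilon)/\varepsilon^2\to\infty$ as
$\varepsilon\to0$. For a residual set of $\rho$ we have $\cP^h(E\cap V)=\infty$.
\item Let $b_T$ be a sequence tending to zero. For a residual set of $\rho$, the
area outside the islands of period at most $T$ exceeds $b_T$ for infinitely many $T$.
\end{enumerate}
\end{thmA}

Ashwin's conjecture says that $\cP^h(E)>0$ for $h(\varepsilon)=\varepsilon^2$.
So part $(ii)$ establishes it generically, up to a factor in the gauge that may
diverge as slowly as we please. Part $(i)$ excludes, at all Liouville parameters,
the power-law decay of the area of the $\varepsilon$-neighbourhood of $E$ that
characterizes the self-similar cases.

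Our second result concerns filters of higher order. Let $d=2K$, and let
$\rho=(\rho_1,\ldots,\rho_K)\in(0,1/2)^K$ be {\it independent}, meaning that
$1,\rho_1,\ldots,\rho_K$ are linearly independent over the rationals. Write
$$
\prod_{j=1}^K\bigl(X^2-2\cos(2\pi\rho_j)X+1\bigr)=\sum_{i=0}^d a_iX^i,
$$
and on $\Omega=[0,1)^d$ define
\begin{equation}\label{eq:Filter}
F(x_0,\ldots,x_{d-1})=(x_1,\ldots,x_d),\qquad
x_d=\Bigl\{u-\sum_{i<d}a_ix_i\Bigr\}.
\end{equation}
The case $K=1$ is (\ref{eq:Map}). With a second frequency available, packing
measure can be replaced by the smaller Hausdorff measure.

\begin{thmB}
Let $d\geq4$, and let $h$ be a gauge with $h(\varepsilon)/\varepsilon^d\to\infty$
as $\varepsilon\to0$. There is a dense uncountable set of independent vectors $\rho$
for which the exceptional set of (\ref{eq:Filter}) satisfies $\cH^h(E)=\infty$,
for every $u$. Moreover, for $d=4$ and
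\begin{equation}\label{eq:Example}
\rho_1=\sum_{k\geq1}2^{-(2k)!},\qquad \rho_2=\sum_{k\geq1}2^{-(2k+1)!},
\end{equation}
the set $E$ has Hausdorff dimension $4$.
\end{thmB}

These results fall short of Ashwin's conjecture. We do not obtain positive
Lebesgue measure at any parameter, and theorem A says nothing new about
Lebesgue-typical rotation numbers, for which $\nu=2$.

Section \ref{sec:Prelim} describes the islands and fixes notation.
In section \ref{sec:Corners} we construct the corners and prove that they are
disjoint (theorem \ref{thm:Disjoint}). Theorem A is derived in section
\ref{sec:Plane} from an arithmetic criterion (theorem \ref{thm:Packing}).
In section \ref{sec:Transport} we prove theorem B by moving mass repeatedly from
islands to corners (theorem \ref{thm:Transport}). Section \ref{sec:Ext} deals with
general planar piecewise rotations, and with the limits of the method.

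\section{Preliminaries}\label{sec:Prelim}

We work with (\ref{eq:Filter}), for any $K\geq1$ and independent $\rho$.
Since $a_0=a_d=1$, the map $F$ is a volume-preserving bijection of $\Omega$.
We write $|S|$ for the volume of a set $S$. The orbit of $x\in\Omega$ is the
unique sequence $(x_n)$ that extends $x$ and satisfies
\begin{equation}\label{eq:Recurrence}
\sum_{i=0}^d a_ix_{n+i}=u+\iota_n,\qquad 0\leq x_n<1,\qquad \iota_n\in\Z.
\end{equation}
The sequence $(\iota_n)_{n\geq0}$ is the {\bf code} of $x$. A {\bf cell} is the set
of points with a given code, and an {\bf island} is the interior of a cell, if
non-empty. The {\bf exceptional set} $E$ is the complement in $\overline\Omega$ of
the union of the islands. It is compact.

Every $\xi\in\R^d$ extends to a solution of the homogeneous recurrence
$\sum a_i\xi_{n+i}=0$, namely
$$
\xi_n=\sum_{j=1}^K{\rm Re}\bigl(z_je^{2\pi in\rho_j}\bigr).
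$$
The numbers $(z_1,\ldots,z_K)\in\C^K$ are real-linear coordinates on $\R^d$.
All distances refer to the norm
$$
\|\xi\|=|z_1|+\cdots+|z_K|,
$$
which is preserved by the linear part of $F$. We let $v$ be the volume of its
unit ball. By Kronecker's theorem, for all $m\geq 0$ and $t\geq1$,
\begin{equation}\label{eq:Kronecker}
\sup_{k\geq0}\xi_{m+kt}=\|\xi\|,\qquad \inf_{k\geq0}\xi_{m+kt}=-\|\xi\|.
\end{equation}
Uniqueness in (\ref{eq:Recurrence}) shows that $x+\xi$ lies in $\Omega$, and has the
same first $N$ symbols as $x$, if and only if
\begin{equation}\label{eq:Shadow}
0\leq x_n+\xi_n<1\qquad\mbox{for } 0\leq n<N+d.
\end{equation}

The next lemma is well known in the plane \cite{Goetz}.

\begin{lemma}\label{lem:Islands}
The code of an island $D$ is periodic. If $t$ is its least period, then $D$ is an
open ball whose centre $c$ has a $t$-periodic orbit, and whose radius is
$$
r=\min_n\min\{c_n,1-c_n\}.
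$$
Furthermore, $r\leq(vt)^{-1/d}$.
\end{lemma}

\begin{proof}
By Poincar\'e recurrence some point of $D$ returns to $D$, so the code is periodic.
On the cell, $F^t$ agrees with an affine map whose linear part does not have the
eigenvalue $1$. Let $c$ be the fixed point of this affine map. Extending $c$ by the
linear equation in (\ref{eq:Recurrence}), with the code of $D$, gives a
$t$-periodic real sequence $(c_n)$.

The cell consists of the points $c+\xi$ with $0\leq c_n+\xi_n<1$ for all $n\geq0$.
By (\ref{eq:Kronecker}), these inequalities force $\|\xi\|\leq r$, so that $r>0$.
Conversely, they hold whenever $\|\xi\|<r$. Hence $D$ is the stated ball.
Finally, the balls $D,F(D),\ldots,F^{t-1}(D)$ have distinct codes and are
therefore disjoint, which gives $tvr^d\leq1$.
\end{proof}

We call $t$ the {\bf period} of the island. No $x_n$ vanishes on an island, while
the code is constant on any open ball on which no $x_n$ vanishes. So, on the torus,
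$E$ is the closure of the discontinuity set, as in \cite{Ashwin}. The above proof
also shows that the points of $E$ with eventually periodic code lie on countably
many spheres, possibly of radius zero. Whenever the dimension of $E$ exceeds $d-1$,
it is therefore carried by aperiodic orbits.

We recall the definitions of the two measures \cite{Falconer}.
The quantity $\cH^h(S)$ is the limit, as $\varepsilon\to0$, of the infimum of
$\sum h({\rm diam}\,U_i)$ over covers of $S$ by sets of diameter at most
$\varepsilon$. The quantity $\cP_0^h(S)$ is the limit of the supremum of
$\sum h(r_i)$ over disjoint closed balls centred in $S$, of radii
$r_i\leq\varepsilon$. Then
$$
\cP^h(S)=\inf\Bigl\{\sum_{i\geq1}\cP_0^h(S_i):\ S\subset\bigcup_{i\geq1}S_i\Bigr\}.
$$
The two dimensions are the critical exponents for the gauges $\varepsilon^s$.
Let $N(S,\varepsilon)$ be the largest number of points of $S$ whose mutual
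distances exceed $2\varepsilon$. Then
\begin{equation}\label{eq:Premeasure}
N(S,\varepsilon)=N(\overline S,\varepsilon),\qquad
\cP_0^h(S)\geq\limsup_{\varepsilon\to0}N(S,\varepsilon)\,h(\varepsilon).
\end{equation}

\section{Corners}\label{sec:Corners}

Fix an index $j$ and a fraction $p/q$, and put
$$
\delta=|\rho_j-p/q|,\qquad \kappa=\frac1{30q^2}.
$$
Let $D$ be an island with centre $c$ and radius $r$. Its {\bf corner set} $W(D)$
consists of the points $c+\xi$ such that
\begin{equation}\label{eq:Corner}
r<\|\xi\|<(1+\kappa)r,\qquad |z_j|>\frac{\|\xi\|}2,\qquad
{\rm dist}\Bigl(\arg z_j,\frac\pi q\Z\Bigr)>\frac\pi{4q}.
\end{equation}
In the plane, $W(D)$ is made of $2q$ equally spaced annular sectors, which lie in
the corners of a regular polygon circumscribed about $D$.

The last two conditions in (\ref{eq:Corner}) define a cone. The angular condition
holds on exactly half of the circle, so this cone occupies a proportion $b>0$ of
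each ball about the origin, with $b$ depending only on $K$. Thus
$|W(D)|=b\,((1+\kappa)^d-1)\,|D|$, and
\begin{equation}\label{eq:Volume}
|D|\leq Aq^2\,|W(D)|,\qquad A=\frac{30}{bd}.
\end{equation}
For $K=1$ we have $b=1/2$ and $A=30$.

Although the points of $W(D)$ lie outside $D$, they follow it for a long time.

\begin{lemma}\label{lem:Follow}
If $c+\xi\in W(D)$, then $|\xi_n|<r$, and hence $0<c_n+\xi_n<1$, for
$0\leq n\leq 1/(16q\delta)$.
\end{lemma}

\begin{proof}
For such $n$, the angle $2\pi n\rho_j$ is within $\pi/(8q)$ of a multiple of
$\pi/q$. So $\arg z_j+2\pi n\rho_j$ is at distance at least $\pi/(8q)$ from
$\pi\Z$, and
$$
|\xi_n|\leq\|\xi\|-|z_j|\Bigl(1-\cos\frac\pi{8q}\Bigr)
\leq\|\xi\|\Bigl(1-\sin^2\frac\pi{16q}\Bigr).
$$
By concavity, $\sin^2(\pi/(16q))\geq q^{-2}\sin^2(\pi/16)>\kappa$.
Hence $|\xi_n|<(1+\kappa)(1-\kappa)r<r$.
\end{proof}

A pair of positive integers $(q,T)$ will be called a {\bf resonance} if, for some
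index $j$ and integer $p$,
\begin{equation}\label{eq:Resonance}
\Bigl|\rho_j-\frac pq\Bigr|\leq\frac1{16q(2T+d)}.
\end{equation}
The corner sets of the resonance are formed with this choice of $j$ and $p/q$.

\begin{theorem}\label{thm:Disjoint}
Let $(q,T)$ be a resonance. The islands of period at most $T$, together with their
corner sets, form a family of pairwise disjoint subsets of $\Omega$.
In particular, the volume outside these islands is at least $1/(1+Aq^2)$.
\end{theorem}

\begin{proof}
By lemma \ref{lem:Follow} and (\ref{eq:Shadow}), every point of $D\cup W(D)$ lies in
$\Omega$ and has the same first $2T$ symbols as $D$. By the theorem of Fine and
Wilf \cite{FW}, two sequences of periods $t$ and $t'$ that agree in $t+t'$
consecutive places are identical. So distinct islands of period at most $T$ differ
within their first $2T$ symbols, and the sets $D\cup W(D)$ are pairwise disjoint.
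Also $D\cap W(D)=\emptyset$, by definition.

If these islands have total volume $m$, then (\ref{eq:Volume}) gives
$m+m/(Aq^2)\leq1$, which is the last assertion.
\end{proof}

\section{Quantitative results in the plane}\label{sec:Plane}

In this section $K=1$ and $\delta=|\rho-p/q|$.

\subsection{The exceptional set inside a corner}

We first show that $E$ cuts the corners of a fixed island at the scale $\delta$.

\begin{lemma}\label{lem:Mesh}
Let $D$ be an island of period $t$, and suppose that $48tq^2\delta\leq1$.
Then every point of $W(D)$ is within distance $8\pi t\delta$ of $E$.
\end{lemma}

\begin{proof}
Let $x=c+\xi\in W(D)$. Since $\|\xi\|>r$, there is a least $n\geq0$ with
$c_n+\xi_n\notin[0,1)$, and lemma \ref{lem:Follow} gives $n>3qt$.
We compare the times $n$ and $n-qt$. Write
$$
\xi_n=\|\xi\|\cos\varphi,\qquad \xi_{n-qt}=\|\xi\|\cos(\varphi+\eta),\qquad
|\eta|=2\pi tq\delta\leq1/q.
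$$
Because $|\xi_n|\geq r$, we have $|\cos\varphi|\geq1/(1+\kappa)\geq1/2$, and so
$|\sin\varphi|\leq\sqrt{2\kappa}\leq1/q$. It follows that
$$
|\cos(\varphi+\eta)-\cos\varphi|\leq|\eta|\,(|\sin\varphi|+|\eta|)\leq4\pi t\delta,
$$
whence
$$
\frac{\xi_{n-qt}}{\xi_n}\geq\tau,\qquad\mbox{where}\quad \tau=1-8\pi t\delta\in(0,1).
$$
Now $c_{n-qt}=c_n$. So $c_n+\tau\xi_n$ lies between $c_n$ and
$c_{n-qt}+\xi_{n-qt}$, both of which belong to $[0,1)$. For $m<n$ we have
$c_m+\tau\xi_m\in[0,1)$, by convexity.

By (\ref{eq:Shadow}), the point $x'=c+\tau\xi$ has the same first $n-1$ symbols
as $c$, whereas $x$ does not. The segment $[x,x']$ is therefore not contained in
a single island. Since the islands are open and disjoint, the segment meets $E$.
Its length is $8\pi t\delta\|\xi\|$, and $\|\xi\|<1$ because $r\leq1/2$.
\end{proof}

\begin{lemma}\label{lem:Count}
Let $p_k/q_k$ be fractions such that $q_k^2\delta_k\to0$, where
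$\delta_k=|\rho-p_k/q_k|$. For every open set $V$ that meets $E$, there is a
constant $\gamma>0$ such that, for all large $k$,
$$
N(E\cap V,\delta_k)\geq\frac{\gamma}{(q_k\delta_k)^2}.
$$
\end{lemma}

\begin{proof}
Take an open disk $V'$, centred at a point of $E$, whose closure lies in $V$.
If $V'\cap\overline\Omega\subset E$, then $E\cap V$ has positive area, and
$N(E\cap V,\delta_k)\geq\gamma\delta_k^{-2}$.

Otherwise the convex set $V'\cap\overline\Omega$ meets both $E$ and some island $D$,
so $V'$ contains an arc of $\partial D$. Let $t$ be the period of $D$.
As $k\to\infty$ we have $q_k\to\infty$, and the $2q_k$ equally spaced sectors that
form $W(D)$ shrink towards $\partial D$. A fixed proportion of them eventually lie in
$V'$. By (\ref{eq:Volume}), there is $\gamma'>0$ such that
$|W(D)\cap V'|\geq\gamma'q_k^{-2}$ for large $k$.

By lemma \ref{lem:Mesh}, for large $k$ each point of $W(D)\cap V'$ is within
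$8\pi t\delta_k$ of $E\cap V$. It is then within $(8\pi t+2)\delta_k$ of a subset of
$E\cap V$ that realizes $N(E\cap V,\delta_k)$. Comparing areas, we find
$$
N(E\cap V,\delta_k)\,v\,(8\pi t+2)^2\delta_k^2\geq\gamma'q_k^{-2},
$$
as required.
\end{proof}

\subsection{Packing measure}

To pass from these counts to packing measure we use a standard category argument
\cite{Tricot,Falconer}.

\begin{theorem}\label{thm:Packing}
Let $h$ be a gauge. Suppose that the irrational number $\rho$ has approximations
$p_k/q_k$ with
\begin{equation}\label{eq:Criterion}
q_k^2\delta_k\to0\qquad\mbox{and}\qquad \frac{h(\delta_k)}{(q_k\delta_k)^2}\to\infty.
\end{equation}
Then $\cP^h(E\cap V)=\infty$ for every open set $V$ that meets $E$.
\end{theorem}

\begin{proof}
Let $E\cap V\subset\bigcup_iS_i$. Since $E$ is compact, Baire's theorem gives an
index $i$ and an open set $V_1$ such that
$\emptyset\neq E\cap V_1\subset\overline{S_i}$.
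Lemma \ref{lem:Count}, together with (\ref{eq:Premeasure}) and
(\ref{eq:Criterion}), then gives $\cP_0^h(S_i)=\infty$.
\end{proof}

\begin{proof}[Proof of theorem A]
$(i)$ If $\nu(\rho)=2$, the bound holds because $E\cap V$ contains a disk or a
circular arc, as we saw in the proof of lemma \ref{lem:Count}.
Otherwise, take $2<\nu<\nu(\rho)$ and $0<s<2-2/\nu$, and choose approximations with
$q_k\to\infty$ and $\delta_k<q_k^{-\nu}$. Then $q_k^2\delta_k\to0$ and
$$
\frac{\delta_k^s}{(q_k\delta_k)^2}\geq q_k^{\nu(2-s)-2}\to\infty.
$$
By theorem \ref{thm:Packing}, the packing dimension of $E\cap V$ is at least $s$.

$(ii)$ For positive integers $q$ and $k$, choose $0<\varepsilon(q,k)<1/(kq^2)$ such that
$h(\varepsilon)>kq^2\varepsilon^2$ whenever $0<\varepsilon<\varepsilon(q,k)$.
For each $k$, the set
$$
G_k=\bigcup_{p/q}\{\rho:\ |\rho-p/q|<\varepsilon(q,k)\}
$$
is open and dense. Every irrational number in $\bigcap_kG_k$ satisfies
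(\ref{eq:Criterion}).

$(iii)$ Choose $T(q,k)\geq k$ such that $b_{T(q,k)}<1/(1+30q^2)$. For each $k$, the
set of $\rho$ having a resonance of the form $(q,T(q,k))$ contains a neighbourhood
of every rational. The intersection of these sets over $k$ is residual, and
theorem \ref{thm:Disjoint} applies to its irrational elements.

None of these sets of rotation numbers depends on $u$ or $V$.
\end{proof}

\section{Transport of mass}\label{sec:Transport}

A lower bound for Hausdorff measure requires control at every small scale, whereas
section \ref{sec:Plane} controls only a sequence of scales. We obtain it from a
chain of overlapping resonances.

\subsection{A measure on the exceptional set}

\begin{theorem}\label{thm:Transport}
Let $(q_n,T_n)$, $n\geq1$, be resonances with $T_{n+1}\geq2^dT_n$; the index $j$ in
(\ref{eq:Resonance}) may depend on $n$. Put
$$
s_n=(vT_n)^{-1/d},\qquad M_n=\prod_{i=1}^n(1+Aq_i^2).
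$$
Then $E$ carries a probability measure $\mu$ such that every closed ball $B$ of
radius $\varepsilon\geq s_n$ satisfies
\begin{equation}\label{eq:Frostman}
\mu(B)\leq7^dv\,M_n\,\varepsilon^d.
\end{equation}
Consequently, $\cH^h(E)=\infty$ for every gauge $h$ such that
\begin{equation}\label{eq:GaugeCondition}
\lim_{n\to\infty}\ \sup_{0<\varepsilon<s_{n-1}}\frac{M_n\varepsilon^d}{h(\varepsilon)}=0.
\end{equation}
\end{theorem}

\begin{proof}
Let $E_n$ be the complement in $\overline\Omega$ of the islands of period at most
$T_n$. These compact sets decrease to $E$. Let $W_n(D)$ be the corner set of $D$
for the $n$-th resonance.

We define random points $X_0,X_1,\ldots$ of $\Omega$, starting with $X_0$ uniformly
distributed. If $X_{n-1}$ lies in an island $D$ of period at most $T_n$, we choose
$X_n$ uniformly in $W_n(D)$. Otherwise we set $X_n=X_{n-1}$. In either case
$X_n\in E_n$, by theorem \ref{thm:Disjoint}.

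We claim that the law of $X_n$ has density at most $M_n$, where $M_0=1$.
Assume this for $n-1$. The mass that stays in place has density at most $M_{n-1}$.
By (\ref{eq:Volume}), the mass that leaves an island $D$ has density at most
$$
M_{n-1}\frac{|D|}{|W_n(D)|}\leq Aq_n^2M_{n-1}
$$
on $W_n(D)$. The corner sets involved are disjoint, so each point receives mass
from at most one island. This proves the claim.

Next we bound the displacements. If $X_{n+1}\neq X_n$, then $X_n$ lies in an island.
Its period exceeds $T_n$, because $X_n\in E_n$. By lemma \ref{lem:Islands} its
radius is less than $s_n$, and so $\|X_{n+1}-X_n\|\leq3s_n$.
Since $s_{n+1}\leq s_n/2$, the points $X_n$ converge to a limit $X$, and
$$
\|X-X_n\|\leq6s_n,\qquad X\in\bigcap_nE_n=E.
$$
Let $\mu$ be the law of $X$. If $X$ lies in a ball of radius $\varepsilon\geq s_n$,
then $X_n$ lies in the concentric ball of radius $7\varepsilon$.
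This gives (\ref{eq:Frostman}).

Finally, assume (\ref{eq:GaugeCondition}). Given a small $\varepsilon$, choose $n$ with
$s_n\leq\varepsilon<s_{n-1}$. Then (\ref{eq:Frostman}) shows that
$\mu(B)/h(\varepsilon)\to0$ as $\varepsilon\to0$, uniformly over balls $B$ of radius
$\varepsilon$. In particular, $\mu$ has no atoms. For every $L>0$, any sufficiently
fine cover of $E$ by closed sets $U_i$ therefore satisfies
$$
\sum_ih({\rm diam}\,U_i)\geq L\sum_i\mu(U_i)\geq L.
$$
Hence $\cH^h(E)=\infty$.
\end{proof}

\subsection{Alternating resonances}

Condition (\ref{eq:GaugeCondition}) asks that $q_n$ be very small compared with
$T_{n-1}$. We achieve this by letting two frequencies resonate in turn.
Vectors with alternating denominators were used by Yoccoz \cite{Yoccoz} and
Fayad \cite{Fayad} in the study of toral translations and their time changes.

\begin{proof}[Proof of theorem B]
Let $m_n$ be even integers with $m_1\geq K$ and $m_{n+1}\geq3m_n$, and put
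$$
q_n=2^{m_n},\qquad T_n=\sqrt{q_{n+2}}.
$$
Given $\sigma_1,\sigma_2\in q_1^{-1}\Z$, define
\begin{equation}\label{eq:Frequencies}
\rho_1=\sigma_1+\sum_{n\ {\rm odd}}\frac1{q_n},\qquad
\rho_2=\sigma_2+\sum_{n\ {\rm even}}\frac1{q_n}.
\end{equation}
By taking $m_1$ large and choosing $\sigma_1$ and $\sigma_2$, we can place
$(\rho_1,\rho_2)$ in any given open subset of $(0,1/2)^2$, whatever the later $m_n$ are.

First we check independence. Suppose that $k_1\rho_1+k_2\rho_2\in\Z$ for integers
$k_1,k_2$. Multiplying by $q_n$, we find that
$$
\frac{q_n}{q_{n+1}}\bigl(k_j+o(1)\bigr)\in\Z,
$$
where $j\in\{1,2\}$ has the parity of $n+1$. Since $q_n/q_{n+1}\to0$, this forces
$k_j=0$ for both values of $j$. If $K>2$, we choose $\rho_3,\ldots,\rho_K$
arbitrarily, subject to the independence of $\rho$.

Next we check the hypotheses of theorem \ref{thm:Transport}. Truncating the series
in (\ref{eq:Frequencies}) that contains $1/q_n$ shows that one of $\rho_1,\rho_2$
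lies within $2/q_{n+2}=2/T_n^2$ of a fraction with denominator $q_n$.
We have $q_n\geq2^K\geq d\geq4$ and $T_n\geq q_n^{9/2}\geq128q_n$, so
$$
16q_n(2T_n+d)\cdot\frac2{T_n^2}\leq\frac{96q_n}{T_n}<1.
$$
Thus $(q_n,T_n)$ is a resonance. Also $T_{n+1}\geq T_n^3\geq2^dT_n$.

The number $M_n$ depends only on $K$ and $q_1,\ldots,q_n$. Given the gauge $h$, we
may therefore choose $m_2,m_3,\ldots$ successively, so large that
$$
h(\varepsilon)\geq nM_n\varepsilon^d\qquad\mbox{whenever}\quad
0<\varepsilon<q_{n+1}^{-1/(4d)}.
$$
Whatever the value of $v$ for the resulting vector $\rho$, for large $n$ we have
$$
s_{n-1}=v^{-1/d}q_{n+1}^{-1/(2d)}<q_{n+1}^{-1/(4d)}.
$$
So (\ref{eq:GaugeCondition}) holds, and $\cH^h(E)=\infty$ for every $u$.
There are infinitely many choices at each step, and distinct sequences $(m_n)$
give distinct vectors for fixed $\sigma_1,\sigma_2$. The set of vectors obtained
is dense and uncountable.

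The example (\ref{eq:Example}) corresponds to $K=2$, $\sigma_1=\sigma_2=0$ and
$m_n=(n+1)!$. In that case
$$
\log_2M_n=O\bigl((n+1)!\bigr),\qquad \log_2\frac1{s_{n-1}}=\frac{(n+2)!}8+O(1).
$$
So (\ref{eq:GaugeCondition}) holds for $h(\varepsilon)=\varepsilon^s$ whenever
$0<s<4$, and $E$ has Hausdorff dimension $4$.
\end{proof}

\section{Extensions}\label{sec:Ext}

The planar dimension estimate does not depend on the torus. Let $\Omega\subset\C$
be a compact convex polygon, divided into finitely many open convex polygons and
their edges. Let $F$ map the union of these open polygons injectively into
$\Omega$, acting on the $i$-th one as $z\mapsto e^{2\pi i\rho}z+w_i$, with $\rho$
irrational. The code of a point now records the polygons it visits, and the
islands and $E$ are defined as before.

\begin{theorem}
Theorem \ref{thm:Packing}, and hence parts $(i)$ and $(ii)$ of theorem A, hold for
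every such piecewise rotation.
\end{theorem}

\begin{proof}
By recurrence, the code of an island $D$ has some period $t$. The points that
follow it for one period form an open convex polygon $P$, on which $F^t$ is an
irrational rotation $R$. Take the centre of $R$ as the origin. The cell is
$\bigcap_{k\geq0}R^{-k}P$, so $D$ is the largest open disk about the origin that
is contained in $P$. Let $r$ be its radius.

To repeat the proof of lemma \ref{lem:Count}, we need a set of area at least
${\rm const}\cdot q^{-2}$, close to a given arc of $\partial D$, and within
$O(\delta)$ of $E$. Here $q$ is large, $q^2\delta\leq1$, and the constants may depend
on $D$ and on the arc.

Let the arc have angle $\omega$, let $P$ have $m$ sides, and put $a=\omega/(4m)$.
On a circle $|z|=s$ with $r<s<r\sec(a/q)$, each of the $m$ inequalities defining
$P$ fails on an arc of angle at most $2a/q$. So $R^kz\in P$ for all $0\leq k<q$,
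outside a set of total angle at most $\omega/2$. The remaining points above the
given arc form a set of the required area.

For such a point $z$, let $k\geq q$ be the least integer with $R^kz\notin P$.
The point $R^{k-q}z$ lies in $P$, and differs from $R^kz$ by a rotation through
$\eta=2\pi tq\delta$. If $R^kz$ violates one of the inequalities defining $P$, then
its argument is within $a/q$ of the corresponding normal. As in lemma
\ref{lem:Mesh}, the violation is then at most $|z|\,\eta\,(a/q+\eta)=O(\delta)$.
Hence, for a suitable constant $C$, the point $(1-C\delta)z$ follows the code of
$D$ for $k+1$ periods. Since $z$ does not, the segment joining the two points
meets $E$.
\end{proof}

We close with the two obstacles to going further. First, a single frequency cannot
supply overlapping resonances: after a long resonance $(q,T)$, the next good
approximation has a denominator of order at least $T$. For this reason theorem
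\ref{thm:Transport} does not give full Hausdorff dimension in the plane.

Second, each step of the transport may multiply the density by $1+Aq_n^2$, and the
denominators $q_n$ are unbounded. Making the steps sparse gives every gauge coarser
than volume, but it cannot give a bounded density. To settle Ashwin's conjecture
along these lines, one would need to show that most of the mass never has to move.

\end{document}
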